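\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\hx}{{\hat x}}
\newcommand{\hy}{{\hat y}}
\newcommand{\hu}{{\hat u}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Global convergence of the primal-dual hybrid gradient method
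for non-linear operators with constant step lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Valkonen's primal-dual hybrid gradient method (NL-PDHGM) for
minimising $G(x)+F(K(x))$, where $G$ and $F$ are convex and possibly
non-smooth, and $K$ is non-linear. Its existing convergence theory needs a
small dual solution, or a growth condition on the Lagrangian at a solution.
We show that for finite-valued $F$ the unmodified method converges to the
set of critical points from anywhere in a bounded sublevel set. The step
lengths are constant and, besides the usual bound on $\tau\sigma$, need only
make $\tau\sigma^2$ large. The one regularity assumption is a dual error
bound at the critical points. It follows from the Aubin property assumed by
Valkonen, without his smallness and strong convexity conditions. It always
holds for anisotropic total variation, and for isotropic total variation
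under strict complementarity. For almost every linear perturbation of an
arbitrary problem, it holds and the iterates converge linearly. Two examples
show that neither the error bound nor a lower bound on $\sigma$ can be
omitted.

\paragraph{Mathematics subject classification:} 49M29, 90C26, 49J53.

\paragraph{Keywords:} primal-dual, non-linear, non-convex, global
convergence, error bound.
\end{abstract}

\section{Introduction}

Let $G$ and $F$ be convex, proper, and lower semicontinuous on the
finite-dimensional Hilbert spaces $X$ and $Y$, and let $K\in C^2(X;Y)$. We
seek to minimise $\Phi:=G+F\circ K$ through the saddle point problem
\begin{equation}\label{eq:P}\tag{P}
  \min_x\max_y\ \Lag(x,y),\qquad \Lag(x,y):=G(x)+\iprod{K(x)}{y}-F^*(y).
\end{equation}
Valkonen \cite{V} extended the method of Chambolle and Pock \cite{CP} to
this problem. His method, the NL-PDHGM, takes the steps
\begin{align*}
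  x^{i+1}&:=(I+\tau\partial G)^{-1}(x^i-\tau\nabla K(x^i)^*y^i),\\
  y^{i+1}&:=(I+\sigma\partial F^*)^{-1}(y^i+\sigma K(2x^{i+1}-x^i)).
\end{align*}
His main result \cite[Theorems 3.1 and 3.2]{V} gives convergence from
starting points close to a critical point $\hu=(\hx,\hy)$, under three
assumptions. The linearised optimality conditions must have the Aubin
property. The function $F^*$ must be strongly convex on the subspace
$Y_{\mathrm{NL}}$ in which $K$ is non-linear. Finally, the component of
$\hy$ in $Y_{\mathrm{NL}}$ must be small. For the regularised inverse problem
\begin{equation}\label{eq:ip}
  \min_x\ \frac12\norm{f-T(x)}^2+\alpha R(x),
\end{equation}
the last assumption asks for a small residual $f-T(\hx)$.

Clason, Mazurenko, and Valkonen \cite{CMV} replaced these assumptions by a
three-point condition and obtained rates; see also \cite{GPC}. That condition
expresses second-order growth of $\Lag(\cdot,\hy)$ at $\hx$. It can fail at a
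sharp global minimiser, and it gives global convergence only when it holds
globally. Conditions relative to a given solution are also used for linear
operators in \cite{ELP}, and in the local analysis of the alternating
direction method of multipliers in \cite{XYL}. The global results of
\cite{SBCJ,SBMS} concern a linear operator and a smooth $F$. Atenas and
Solodov \cite{AS} recently dispensed with smoothness, but their step lengths
vanish in the limit. Other global results use a different method or a weaker
notion of convergence: they add a slowly moving proximal centre
\cite{ZL,ZXSL}, tie the parameters to a target accuracy \cite{LJJ,LDHC}, or
solve a Gauss--Newton system at each step \cite{LDWW}. We know of no global
result for the NL-PDHGM with constant step lengths, a non-smooth $F$, and no
growth condition.

We prove such a result. Suppose $F$ is finite-valued, as it is in
\eqref{eq:ip} with total variation ($\mathrm{TV}$) or total generalised
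variation ($\mathrm{TGV}^2$), and let $L$ bound $\norm{\nabla K}$. Choose
\[
  \tau\sigma L^2\le\theta^2<1\qquad\text{and}\qquad\tau\sigma^2\ge C_*,
\]
where $C_*$ is a large enough constant. If the critical points satisfy a dual
error bound, then from any starting point in a bounded sublevel set the
iterates stay bounded, and all their cluster points are critical (Theorem
\ref{thm:main}). For semi-algebraic $G$ and $F$ and analytic $K$, the whole
sequence converges (Theorem \ref{thm:seq}).

The Aubin property alone implies the error bound. Thus, at the price of the
second step length condition, we delete two of the three assumptions of
\cite{V} and make the convergence global. The error bound also allows
non-unique dual solutions, which are typical of $\mathrm{TV}$ and which the
Aubin property excludes. For almost every linear perturbation of \eqref{eq:P}
no regularity assumption is needed, and the convergence is linear (Theorem
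\ref{thm:generic}). For extended-valued $F$ we obtain a local result only
(Theorem \ref{thm:local}); its assumptions on the problem are weaker than
those of \cite{V}.

The proof combines three known devices. We measure progress by the Moreau
envelope, as Davis and Drusvyatskiy \cite{DD} do. We freeze the dual
comparison point over a window of iterations, as Lin, Jin, and Jordan
\cite{LJJ} do. We use a dual error bound for the proximal subproblem, in the
spirit of \cite{ZL,ZXSL}. The new observation is that the dual error of a
window is then controlled by a \emph{single} step of the method. A sum over
overlapping windows absorbs it completely, so that no error floor remains and
no change to the method is needed.

\section{The basics}\label{sec:basics}

We state the method and the error bound in Section \ref{sec:method}, and
derive a one-step estimate in Section \ref{sec:descent}. Section
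\ref{sec:idea} contains the summation argument behind our results. Its
hypothesis will be verified in Section \ref{sec:detailed}.

\subsection{The method and the dual error bound}\label{sec:method}

Everything below applies to both variants of the method in \cite{V}.

\begin{algorithm}[NL-PDHGM]\label{alg}
Given $u^1=(x^1,y^1)$ and $\tau,\sigma>0$, iterate
\begin{align*}
  x^{i+1}&:=(I+\tau\partial G)^{-1}(x^i-\tau\nabla K(x^i)^*y^i),\\
  y^{i+1}&:=(I+\sigma\partial F^*)^{-1}(y^i+\sigma\bar K^{i+1}).
\end{align*}
Here $\bar K^{i+1}:=K(2x^{i+1}-x^i)$ in the exact variant, and
$\bar K^{i+1}:=K(x^i)+2\nabla K(x^i)(x^{i+1}-x^i)$ in the linearised variant.
\end{algorithm}

For $u=(x,y)$ we set
\[
  H(u):=\begin{pmatrix}\partial G(x)+\nabla K(x)^*y\\ \partial F^*(y)-K(x)\end{pmatrix},
  \qquad \res(u):=\dist(0,H(u)).
\]
The graph of $H$ is closed. We call $\hu$ \emph{critical} if $0\in H(\hu)$;
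these are the fixed points of the method. The multipliers of the problem
tilted by $a\in X$ form the closed convex set
\[
  \Lambda(z,a):=\{w\mid (a,0)\in H(z,w)\}
  =\{w\in\partial F(K(z))\mid a-\nabla K(z)^*w\in\partial G(z)\}.
\]
If $F$ is finite-valued, the chain rule \cite[10.6, 10.9]{RW} shows that
$a\in\partial\Phi(z)$ if and only if $\Lambda(z,a)\ne\emptyset$.

\begin{definition}\label{def:eb}
The \emph{dual error bound} holds at a critical point $\hu$ if there exist
$\kappa,\delta>0$ such that
\begin{equation}\label{eq:eb}
  \dist(y,\Lambda(z,a))\le\kappa\bigl(\res(u)+\norm{a}+\norm{x-z}\bigr)
\end{equation}
whenever $\Lambda(z,a)\neq\emptyset$ and each of $\norm{u-\hu}$, $\res(u)$,
$\norm{a}$, $\norm{x-z}$ is at most $\delta$.
\end{definition}

Only the dual variable is estimated, so neither $\hx$ nor $\hy$ has to be
isolated. We will also use \emph{strong subregularity} of $H$ at $\hu$. This
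means that $\norm{u-\hu}\le\kappa\res(u)$ for some $\kappa$ and all $u$ near
$\hu$.

\subsection{Basic descent estimate}\label{sec:descent}

Let $\Omega\subset X$ be a closed ball on which $\norm{\nabla K}\le L$, with
$L>0$, and on which $\nabla K$ is $L_2$-Lipschitz. Let $D>0$ and
$\rho:=L_2D$, and suppose $\tau\sigma L^2\le\theta^2$ with $\theta\in(0,1)$.
We write
\[
  d^i:=x^{i+1}-x^i,\qquad \Delta^i:=K(x^{i+1})-K(x^i),\qquad
  s_i:=\frac{\norm{d^i}^2}{\tau}+\frac{\norm{y^{i+1}-y^i}^2}{\sigma},
\]
and
\[
  P_i(w):=\frac{\norm{d^i}^2}{2\tau}+\iprod{\Delta^i}{y^i-w}+\frac{\norm{y^i-w}^2}{2\sigma}.
\]
If $x^i,x^{i+1}\in\Omega$, Young's inequality gives
\begin{equation}\label{eq:young}
  |\iprod{\Delta^i}{v}|\le\frac\theta2\Bigl(\frac{\norm{d^i}^2}{\tau}+\frac{\norm{v}^2}{\sigma}\Bigr),
  \qquad(v\in Y),
\end{equation}
and hence
\begin{equation}\label{eq:Pbounds}
  \frac{1-\theta}{2\tau}\norm{d^i}^2\le P_i(w)\le\frac{\norm{d^i}^2}{\tau}+\frac{\norm{y^i-w}^2}{\sigma}.
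\end{equation}
The next lemma is the estimate of \cite{CP} with Taylor remainders added;
compare \cite{HA}. We pair $x^{i+1}$ with $y^i$ so that $P_i$ does not involve
the primal comparison point.

\begin{lemma}\label{lem:descent}
Let $i\ge2$, and suppose $x^{i-1}$, $x^i$, $x^{i+1}$, and $2x^i-x^{i-1}$ lie
in $\Omega$. Let $z\in\Omega\cap\dom G$ and $w\in\dom F^*$, and suppose
$\norm{y^i},\norm{w}\le D$. Then
\begin{multline*}
  \Lag(x^{i+1},w)-\Lag(z,y^i)+\frac{\norm{x^{i+1}-z}^2}{2\tau}+P_i(w)+\frac{1-\theta}{2}s_{i-1}\\
  \le\frac{\norm{x^i-z}^2}{2\tau}+P_{i-1}(w)
  +\frac\rho2\bigl(\norm{x^i-z}^2+\norm{d^i}^2\bigr)+2\rho\norm{d^{i-1}}^2.
\end{multline*}
\end{lemma}

\begin{proof}
The subgradient inequalities for the two resolvents read
\begin{align*}
  G(x^{i+1})-G(z)&\le\frac{\norm{x^i-z}^2-\norm{x^{i+1}-z}^2-\norm{d^i}^2}{2\tau}
     -\iprod{\nabla K(x^i)(x^{i+1}-z)}{y^i},\\
  F^*(y^i)-F^*(w)&\le\frac{\norm{y^{i-1}-w}^2-\norm{y^i-w}^2-\norm{y^i-y^{i-1}}^2}{2\sigma}
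     +\iprod{\bar K^i}{y^i-w}.
\end{align*}
By Taylor's theorem,
\begin{align*}
  \norm{\nabla K(x^i)(x^{i+1}-z)-K(x^{i+1})+K(z)}&\le\tfrac12L_2\bigl(\norm{x^i-z}^2+\norm{d^i}^2\bigr),\\
  \norm{\bar K^i-K(x^i)-\Delta^{i-1}}&\le L_2\norm{d^{i-1}}^2,
\end{align*}
the latter for both variants. We add the two subgradient inequalities, and
add $\iprod{K(x^{i+1})}{w}-\iprod{K(z)}{y^i}$ to both sides. The Taylor
remainders produce the terms with $\rho$. The other inner products on the
right sum to
\[
  \iprod{\Delta^{i-1}-\Delta^i}{y^i-w}
  =\iprod{\Delta^{i-1}}{y^{i-1}-w}-\iprod{\Delta^i}{y^i-w}+\iprod{\Delta^{i-1}}{y^i-y^{i-1}}.
\]
By \eqref{eq:young}, the last term is at most $\theta s_{i-1}/2$. Adding and
subtracting $\norm{d^{i-1}}^2/(2\tau)$ gives the claim.
\end{proof}

\subsection{Idea of convergence proof}\label{sec:idea}

We will take for $z$ the proximal point of $x^j$ with respect to $\Phi$, and
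for $w$ a corresponding multiplier. Lemma \ref{lem:descent} then shows that
the Moreau envelope decreases, up to the error $P_{j-1}(w)$. The dual error
bound controls this error by a multiple of $s_{j-1}$, but the multiple is too
large to be absorbed in one step. We therefore keep $(z,w)$ for $n$ steps.
The error is incurred once, while $n$ of the terms $s_i$ are gained. The next
lemma turns this into a descent estimate.

\begin{lemma}\label{lem:sum}
Let $n,p\ge1$ and $J\ge p+n+1$ be integers, and $\beta>0$. Suppose the
numbers $e_j\in\R$ and $g_j,s_i\ge0$ satisfy
\begin{equation}\label{eq:W}\tag{W}
  e_{j+k}-e_j+g_j+\beta\sum_{i=j-1}^{j+k-2}s_i\le\frac{\beta n}{2}s_{j-1}
\end{equation}
whenever $p<j<j+k\le J$ and $k\le n$. Then
\[
  e_J+\frac\beta2\sum_{i=p}^{J-2}s_i+\frac1n\sum_{j=p+1}^{J-1}g_j
  \le\max_{p<j\le p+n}e_j+\beta\sum_{i=p}^{p+n-1}s_i.
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:W} over $j=p+1,\ldots,J-1$ with $k=\min\{n,J-j\}$. The terms
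$e_j$ add up to $ne_J-\sum_{j=p+1}^{p+n}e_j$. For $p\le i\le J-2$, the term
$s_i$ occurs $\min\{n,i-p+1\}$ times on the left and once on the right. Its
net coefficient on the left is therefore $\beta n/2$ if $i\ge p+n-1$, and at
least $\beta n/2-\beta n$ otherwise. Now divide by $n$.
\end{proof}

\section{Detailed analysis of the method}\label{sec:detailed}

After listing the assumptions in Section \ref{sec:ass}, we fix the step
lengths and confine the iterates in Section \ref{sec:aux}. We prove
\eqref{eq:W} in Section \ref{sec:window}, and the main theorems in Section
\ref{sec:combine}.

\subsection{General assumptions}\label{sec:ass}

We assume for some $m\in\R$ and $S\subset X$ that
\begin{gather}
  F\text{ is finite-valued},\label{AF}\tag{A-F}\\
  S\text{ is a non-empty, compact, relatively open subset of }\{\Phi\le m\},\label{AS}\tag{A-S}\\
  \text{the dual error bound holds at every critical point $\hu$ with $\hx\in S$}.\label{AEB}\tag{A-EB}
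\end{gather}
If $\Phi$ is coercive, we may take $S=\{\Phi\le m\}$ for any $m\ge\min\Phi$.
We fix a closed ball $\Omega$ with $S\subset\interior\Omega$, and $L$, $L_2$
as in Section \ref{sec:descent}. We also fix $\theta\in(0,1)$, $m_0<m$, and
$D_0>0$. Of the initial iterate and the step lengths we require
\begin{gather}
  x^1\in S,\qquad\Phi(x^1)\le m_0,\qquad\norm{y^1}\le D_0,\label{Ainit}\tag{A-$u^1$}\\
  \tau\sigma L^2\le\theta^2,\qquad\tau\sigma^2\ge C_*.\label{Astep}\tag{A-$\tau\sigma$}
\end{gather}
The constant $C_*$ is chosen in Section \ref{sec:aux}.

The following constants do not depend on $\tau$, $\sigma$, or $u^1$. Since
$\{\Phi\le m\}\setminus S$ is closed, there is $\eta>0$ with
\begin{equation}\label{eq:eta}
  S+B(0,\eta)\subset\interior\Omega,\qquad (S+B(0,\eta))\cap\{\Phi\le m\}=S.
\end{equation}
All balls $B(\cdot,\cdot)$ are closed. Let $R:=\max_\Omega\norm{K}+2L\diam\Omega$,
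and let $D\ge D_0$ bound the norms of all subgradients of $F$ on $B(0,R+1)$.
With $\rho:=L_2D$ and $\mu:=m-\min_\Omega\Phi$, we pick $\lambda\in(0,1]$ such
that
\begin{equation}\label{eq:lambda}
  \rho\lambda\le1/8,\qquad 2\lambda\mu\le(\eta/9)^2.
\end{equation}

On $\Omega$ we have $\Phi=\max_{\norm{w}\le D}\Lag(\cdot,w)$, so
$\Phi+\frac\rho2\norm{\cdot}^2$ is convex there. The Moreau envelope
\[
  E(x):=\min_{z\in\Omega}\Bigl(\Phi(z)+\frac{\norm{z-x}^2}{2\lambda}\Bigr)
\]
therefore has a unique minimiser $Z(x)$. As is standard, $Z$ is Lipschitz with
factor $1/(1-\rho\lambda)\le8/7$, and $E$ is differentiable with
$\nabla E(x)=(x-Z(x))/\lambda$. We write
\[
  e_j:=E(x^j),\qquad z^j:=Z(x^j),\qquad a^j:=(x^j-z^j)/\lambda,\qquad r_j:=\norm{x^j-z^j}.
\]
If $z^j\in S$, then $a^j\in\partial\Phi(z^j)$, so that $\Lambda(z^j,a^j)$ is
a non-empty subset of $B(0,D)$.

\subsection{Auxiliary results}\label{sec:aux}

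Boundedness of the dual variables makes the error bound uniform.

\begin{lemma}\label{lem:uniform}
There is $\kappa>0$ such that \eqref{eq:eb} holds for all $x\in X$,
$y\in B(0,D)$, $z\in S$, and $a\in X$ with $\Lambda(z,a)\ne\emptyset$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:eb} fails with $\kappa=\nu$ at some
$(u_\nu,z_\nu,a_\nu)$, for every $\nu\in\mathbb{N}$. Its left side is at most
$2D$, so $\res(u_\nu)+\norm{a_\nu}+\norm{x_\nu-z_\nu}\to0$. A subsequence of
$\{u_\nu\}$ thus converges to a critical point $\hu$ with $\hx\in S$. This
contradicts \eqref{AEB}.
\end{proof}

With this $\kappa$ we define
\[
  \Gamma:=2+\frac{100\kappa^2}{\tau\sigma},\qquad
  n:=\Bigl\lceil\frac{8\Gamma}{1-\theta}\Bigr\rceil,\qquad
  \beta:=\frac{(1-\theta)\tau}{4\lambda}.
\]
Since $\tau\sigma\le L^{-2}$, we have $n\le C/(\tau\sigma)$ with $C$
independent of the step lengths. Consequently
\[
  \tau\le n\tau\le n^2\tau\le\frac{C^2}{\tau\sigma^2},\qquad
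  \frac1\sigma\le\frac{L^{-2}}{\tau\sigma^2}.
\]
We can therefore fix $C_*$ so large that \eqref{Astep} implies
\begin{equation}\label{eq:small}
\begin{gathered}
  8n^2\tau\le(1-\theta)\lambda,\quad\sigma\ge\max\{1,D,64\kappa^2/\lambda\},\quad
  3L\tau\le1,\quad 2n\tau LD\le\eta/9,\\
  2n\tau L^2D^2\le\frac{m-m_0}{2},\qquad
  \beta\Bigl(2\mu+\frac{4nD^2}{\sigma}\Bigr)\le\frac{m-m_0}{2}.
\end{gathered}
\end{equation}
In particular $n\tau\le\lambda\le1$.

We call an index $j$ \emph{admissible} if $z^j\in S$, $e_j\le m$, and
$\norm{y^j}\le D$.

\begin{lemma}\label{lem:confine}
Let $j$ be admissible and $j<i\le j+n$. Then $x^j$, $x^i$, and $2x^i-x^{i-1}$
lie in $\Omega$, and $\norm{y^i}\le D$. If $e_i\le m$, then $i$ is admissible.
\end{lemma}

\begin{proof}
Write $z=z^j$. We have $r_j^2=2\lambda(e_j-\Phi(z))\le2\lambda\mu$, so
$r_j\le\eta/9$. Take $w\in\Lambda(z,a^j)$ and $v:=a^j-\nabla K(z)^*w$. Then
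$z=(I+\tau\partial G)^{-1}(z+\tau v)$ and $\norm{v}\le r_j/\lambda+LD$. We show
by induction on $i=j,\ldots,j+n$ that
\[
  \norm{y^i}\le D\quad\text{and}\quad
  \norm{x^i-z}\le r_j+(i-j)\tau(r_j/\lambda+2LD).
\]
By \eqref{eq:small}, the last bound is at most $\eta/3$.

Suppose this holds for some $i<j+n$. The bound on $x^{i+1}$ follows because
the resolvent is non-expansive. Hence $2x^{i+1}-x^i\in B(z,\eta)\subset\Omega$,
and $\norm{\bar K^{i+1}}\le R$. The point $p:=\bar K^{i+1}+y^i/\sigma$ lies in
$B(0,R+1)$, so any $v'\in\partial F(p)$ has $\norm{v'}\le D$. The dual update
says that $y^{i+1}\in\partial F(p-y^{i+1}/\sigma)$. By monotonicity
$\iprod{y^{i+1}-v'}{y^{i+1}}\le0$, whence $\norm{y^{i+1}}\le D$. This
completes the induction.

Finally,
$\norm{z^i-z}\le\frac87\norm{x^i-x^j}\le\frac87(\frac\eta3+\frac\eta9)<\eta$.
If $e_i\le m$, then $\Phi(z^i)\le m$, and \eqref{eq:eta} gives $z^i\in S$.
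\end{proof}

\begin{lemma}\label{lem:start}
The indices $1,\ldots,n+1$ are admissible, and
$\max_{j\le n+1}e_j+\beta\sum_{i=1}^ns_i\le m$.
\end{lemma}

\begin{proof}
We have $\Phi(z^1)\le e_1\le\Phi(x^1)\le m$, and therefore $r_1\le\eta/9$. By
\eqref{eq:eta} the index $1$ is admissible, so Lemma \ref{lem:confine} applies
with $j=1$. For $i\le n$, the primal update gives
$G(x^{i+1})+\norm{d^i}^2/\tau\le G(x^i)+LD\norm{d^i}$. As $F\circ K$ is
$LD$-Lipschitz on $\Omega$, Young's inequality yields
\[
  \Phi(x^{i+1})+\frac{\norm{d^i}^2}{2\tau}\le\Phi(x^i)+2\tau L^2D^2.
\]
Summing and using \eqref{eq:small}, we get $e_j\le\Phi(x^j)\le(m+m_0)/2$ for
$j\le n+1$, as well as $\sum_{i=1}^n\norm{d^i}^2/\tau\le2\mu$. Thus
$\sum_{i=1}^ns_i\le2\mu+4nD^2/\sigma$. The claims follow from
\eqref{eq:small} and Lemma \ref{lem:confine}.
\end{proof}

\begin{lemma}\label{lem:res}
If $j-1$ is admissible, then $\res(u^j)\le5\sqrt{s_{j-1}/\tau}$.
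\end{lemma}

\begin{proof}
Write $s=s_{j-1}$, $d=d^{j-1}$, and $b=y^j-y^{j-1}$, so that
$\norm{d}\le\sqrt{\tau s}$ and $\norm{b}\le\sqrt{\sigma s}$. The updates show
that $(h_1,h_2)\in H(u^j)$ for
\begin{align*}
  h_1&:=-d/\tau+\nabla K(x^j)^*b+(\nabla K(x^j)-\nabla K(x^{j-1}))^*y^{j-1},\\
  h_2&:=-b/\sigma+\bar K^j-K(x^j).
\end{align*}
Here $\norm{h_1}\le(1+\theta+\rho\tau)\sqrt{s/\tau}\le3\sqrt{s/\tau}$. Since
$\norm{\bar K^j-K(x^j)}\le3L\norm{d}$, we also have
$\norm{h_2}\le(\sqrt{\tau/\sigma}+3L\tau)\sqrt{s/\tau}\le2\sqrt{s/\tau}$.
\end{proof}

\subsection{Descent over a window}\label{sec:window}

\begin{lemma}\label{lem:window}
If $j-1$ and $j$ are admissible, then \eqref{eq:W} holds for $k=1,\ldots,n$
with $g_j:=\tau r_j^2/(4\lambda^2)$.
\end{lemma}

\begin{proof}
Write $z=z^j$, $a=a^j$, and $r=r_j$. Let $w$ be the point of $\Lambda(z,a)$
closest to $y^j$. By Lemma \ref{lem:confine}, we may use Lemma
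\ref{lem:descent} with this pair $(z,w)$ for $i=j,\ldots,j+k-1$. Set
\[
  q:=\max_{j\le i\le j+k}\norm{x^i-x^j},\quad\text{so that}\quad
  q^2\le n\sum_{i=j}^{j+k-1}\norm{d^i}^2.
\]
We have $\Lag(z,y^i)\le\Phi(z)=\Lag(z,w)$ and
$a-\nabla K(z)^*w\in\partial G(z)$. Therefore
\[
  \Lag(x^{i+1},w)-\Lag(z,y^i)\ge\iprod{a}{x^{i+1}-z}-\frac\rho2\norm{x^{i+1}-z}^2.
\]
Using $rq\le r^2/4+q^2$ and $\rho\le1/(8\lambda)$, we deduce that
\[
  \Lag(x^{i+1},w)-\Lag(z,y^i)-\frac\rho2\norm{x^i-z}^2
  \ge\frac{r(r-q)}{\lambda}-\rho(r+q)^2\ge\frac{r^2}{2\lambda}-\frac{5q^2}{4\lambda}.
\]
Summing Lemma \ref{lem:descent} over $i$ now gives
\begin{multline*}
  \frac{\norm{x^{j+k}-z}^2-r^2}{2\tau}+\frac{kr^2}{2\lambda}+P_{j+k-1}(w)
  +\frac{1-\theta}{2}\sum_{i=j-1}^{j+k-2}s_i\\
  \le P_{j-1}(w)+\Bigl(\frac{5n^2}{4\lambda}+\frac{5\rho}{2}\Bigr)\sum_{i=j-1}^{j+k-1}\norm{d^i}^2.
\end{multline*}
The factor in parentheses is at most $2n^2/\lambda\le(1-\theta)/(4\tau)$. By
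\eqref{eq:Pbounds}, the term with $d^{j+k-1}$ is thus absorbed by
$P_{j+k-1}(w)$. The others are absorbed by half of the sum on the left.
Moreover $e_{j+k}\le\Phi(z)+\norm{x^{j+k}-z}^2/(2\lambda)$, while
$e_j=\Phi(z)+r^2/(2\lambda)$. Hence
\begin{equation}\label{eq:prewindow}
  \frac\lambda\tau(e_{j+k}-e_j)+\frac{r^2}{2\lambda}+\frac{1-\theta}{4}\sum_{i=j-1}^{j+k-2}s_i\le P_{j-1}(w).
\end{equation}

It remains to bound the right side. Lemmas \ref{lem:uniform} and
\ref{lem:res} give
$\norm{y^j-w}\le\kappa(5\sqrt{s_{j-1}/\tau}+2r/\lambda)$. By
\eqref{eq:Pbounds} and \eqref{eq:small},
\[
  P_{j-1}(w)\le2s_{j-1}+\frac2\sigma\norm{y^j-w}^2
  \le\Gamma s_{j-1}+\frac{16\kappa^2r^2}{\sigma\lambda^2}
  \le\frac{(1-\theta)n}{8}s_{j-1}+\frac{r^2}{4\lambda}.
\]
We insert this into \eqref{eq:prewindow} and multiply by $\tau/\lambda$.
\end{proof}

\subsection{Combining the estimates}\label{sec:combine}

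We can now prove the main result.

\begin{theorem}\label{thm:main}
Suppose \eqref{AF}, \eqref{AS}, and \eqref{AEB} hold, and fix $\Omega$, $L$,
$\theta$, $m_0$, and $D_0$ as in Section \ref{sec:ass}. Then there exists
$C_*>0$ such that the following holds for all step lengths satisfying
\eqref{Astep} and all initial iterates satisfying \eqref{Ainit}. The iterates
of Algorithm \ref{alg} are bounded, each of their cluster points $\hu$ is
critical with $\hx\in S$, and
\begin{equation}\label{eq:rate}
  \sum_{j=2}^\infty\res(u^j)^2\le\frac{200\lambda\mu}{(1-\theta)\tau^2}.
\end{equation}
In particular, $\min_{j\le N}\res(u^j)=O(N^{-1/2})$.
\end{theorem}

\begin{proof}
If the indices $1,\ldots,J-1$ are admissible and $J\ge p+n+1$, then Lemmas
\ref{lem:window} and \ref{lem:sum} give
\begin{equation}\label{eq:master}
  e_J+\frac\beta2\sum_{i=p}^{J-2}s_i+\frac{\tau}{4n\lambda^2}\sum_{j=p+1}^{J-1}r_j^2
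  \le\max_{p<j\le p+n}e_j+\beta\sum_{i=p}^{p+n-1}s_i.
\end{equation}
For $p=1$ the right side is at most $m$ by Lemma \ref{lem:start}. Thus
$e_J\le m$, and $J$ is admissible by Lemma \ref{lem:confine}. Starting from
Lemma \ref{lem:start}, induction shows that all indices are admissible. The
iterates are therefore bounded, and \eqref{eq:master} holds for all $p\ge1$
and $J\ge p+n+1$.

Since $e_J\ge m-\mu$, we obtain $\sum_is_i\le2\mu/\beta$ and
$\sum_jr_j^2<\infty$. Lemma \ref{lem:res} gives \eqref{eq:rate}. Cluster
points are critical because $H$ has a closed graph. They satisfy $\hx\in S$
because $z^j\in S$ and $r_j\to0$.
\end{proof}

For the convergence of the whole sequence, we adapt the \L ojasiewicz argument
of \cite{AB} to \eqref{eq:master}.

\begin{theorem}\label{thm:seq}
In the setting of Theorem \ref{thm:main}, the sequence $\{u^i\}$ converges to
a critical point in each of the following cases.
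\begin{enumerate}
\item[(i)] One of its cluster points is an isolated critical point.
\item[(ii)] $G$ and $F$ are semi-algebraic, and $K$ is real-analytic. Then
  also $\sum_i\norm{u^{i+1}-u^i}<\infty$.
\item[(iii)] $H$ is strongly subregular at one of its cluster points. Then the
  convergence is R-linear.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence is bounded and $u^{i+1}-u^i\to0$, so its cluster points form a
connected set. This proves (i).

For the other cases, $C$ denotes constants that may depend on $\tau$, $\sigma$,
and $u^1$. We have $e_{j+1}-e_j\to0$ and $s_i\to0$. In \eqref{eq:master}, let
first $J\to\infty$, and then $p\to\infty$ along a subsequence for which
$e_{p+1}\to\liminf_je_j$. This shows that $e_j$ has a limit $e_*$. Set
$t_i:=s_i+r_{i+1}^2$ and $T_p:=\sum_{i\ge p}t_i$. Then \eqref{eq:master} gives
\begin{equation}\label{eq:tail}
  T_p\le C\Bigl(\max_{p<j\le p+n}|e_j-e_*|+T_p-T_{p+n}\Bigr).
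\end{equation}
We claim that for some $\vartheta\in[1/2,1)$ and all large $j$,
\begin{equation}\label{eq:loj}
  |e_j-e_*|^{2\vartheta}\le Ct_{j-1}.
\end{equation}

In case (ii), $E$ is subanalytic and $C^1$. Each cluster point $\hx$ of
$\{x^j\}$ has $E(\hx)=e_*$ and $\nabla E(\hx)=0$. The \L ojasiewicz inequality
\cite[Theorem 3.1]{BDL} gives $|E(x)-e_*|^\vartheta\le C\norm{\nabla E(x)}$
near $\hx$, with $\vartheta<1$. By compactness, one $\vartheta\in[1/2,1)$ and
one $C$ serve for all cluster points. As $\norm{\nabla E(x^j)}=r_j/\lambda$,
we get \eqref{eq:loj}.

In case (iii), part (i) gives $u^j\to\hu$, and Lemma \ref{lem:res} gives
$\norm{x^j-\hx}^2\le Cs_{j-1}$ for large $j$. Since $\nabla E$ is Lipschitz and
vanishes at $\hx$, \eqref{eq:loj} holds with $\vartheta=1/2$.

From \eqref{eq:tail} and \eqref{eq:loj} we obtain
$T_p^{2\vartheta}\le C(T_p-T_{p+n})$ for large $p$. If $T_p>0$, concavity of
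$t\mapsto t^{1-\vartheta}$ then yields
\[
  \sqrt{t_p}\le\sqrt{T_p-T_{p+n}}\le CT_p^{-\vartheta}(T_p-T_{p+n})
  \le C\bigl(T_p^{1-\vartheta}-T_{p+n}^{1-\vartheta}\bigr).
\]
Thus $\sum_p\sqrt{t_p}<\infty$, and so $\sum_i\norm{u^{i+1}-u^i}<\infty$. If
$\vartheta=1/2$, then $T_{p+n}\le(1-1/C)T_p$. In that case $t_p$ decays
geometrically, and so does $\norm{u^p-\hu}$.
\end{proof}

\begin{remark}[Step lengths]
For a fixed product $\tau\sigma$, condition \eqref{Astep} asks only that
$\sigma$ be large. The threshold does not depend on the desired accuracy. It
does depend on $\kappa$, which is rarely known in practice, and we have not
tried to optimise it. The local theorem of \cite{V} has no such condition, so
our results do not cover all of its step lengths.
\end{remark}

\section{Dual error bounds}\label{sec:eb}

It remains to verify \eqref{AEB}. We derive it from the Aubin property and
from strong subregularity in Section \ref{sec:aubin}. This leads to a generic
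theorem in Section \ref{sec:generic}, and to a local theorem for arbitrary $F$
in Section \ref{sec:local}. In Section \ref{sec:l1} we treat $L^1$-type
regularisation, where the multipliers need not be unique.

\subsection{The Aubin property and strong subregularity}\label{sec:aubin}

At a critical point $\hu$, the linearised optimality map of \cite{V} is
\[
  H_\hx(u):=\begin{pmatrix}\partial G(x)+\nabla K(\hx)^*y\\
  \partial F^*(y)-K(\hx)-\nabla K(\hx)(x-\hx)\end{pmatrix}=H(u)+\Xi(u),
\]
where
\[
  \Xi(u):=\bigl((\nabla K(\hx)-\nabla K(x))^*y,\ K(x)-K(\hx)-\nabla K(\hx)(x-\hx)\bigr).
\]
The map $H_\hx$ is monotone. Suppose $H_\hx^{-1}$ has the Aubin property at $0$
for $\hu$, with modulus $\ell$. By \cite[Theorem 3G.5]{DR}, it then has a
single-valued localisation around $(0,\hu)$. Thus, for any $\ell'>\ell$,
\begin{equation}\label{eq:strongreg}
  \norm{u-u'}\le\ell'\norm{h-h'}
\end{equation}
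for all $(u,h)$ and $(u',h')$ in the graph of $H_\hx$ close to $(\hu,0)$.

\begin{lemma}\label{lem:mult}
Suppose \eqref{AF} holds and $\hy$ is an isolated point of $\Lambda(\hx,0)$.
Then all $w\in\Lambda(z,a)$ tend to $\hy$, uniformly, as $(z,a)\to(\hx,0)$.
\end{lemma}

\begin{proof}
By convexity $\Lambda(\hx,0)=\{\hy\}$. The map $\Lambda$ is locally bounded
and has a closed graph.
\end{proof}

\begin{proposition}\label{prop:aubin}
Suppose \eqref{AF} holds. The dual error bound holds at a critical point $\hu$
if $H$ is strongly subregular at $\hu$. It also holds if $H_\hx^{-1}$ has the
Aubin property at $0$ for $\hu$.
\end{proposition}

\begin{proof}
In both cases Lemma \ref{lem:mult} applies; in the second we use
\eqref{eq:strongreg} and $H(\hx,\cdot)=H_\hx(\hx,\cdot)$. Take $u$, $z$, $a$
as in Definition \ref{def:eb} with $\delta$ small, and $w\in\Lambda(z,a)$.
Then $(z,w)$ is close to $\hu$, and $\res(z,w)\le\norm{a}$. In the first case,
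\[
  \norm{y-w}\le\norm{u-\hu}+\norm{(z,w)-\hu}\le\kappa(\res(u)+\norm{a}).
\]
In the second case, pick $h\in H(u)$ of least norm. We apply
\eqref{eq:strongreg} to $h+\Xi(u)\in H_\hx(u)$ and
$(a,0)+\Xi(z,w)\in H_\hx(z,w)$. Since
\[
  \norm{\Xi(u)-\Xi(z,w)}\le C\norm{x-z}+C\norm{x-\hx}\norm{y-w},
\]
we get
$\norm{y-w}\le\ell'(\res(u)+\norm{a}+C\norm{x-z}+C\delta\norm{y-w})$.
For small $\delta$ this gives \eqref{eq:eb}.
\end{proof}

\subsection{Generic problems}\label{sec:generic}

For $(a,b)\in X\times Y$, let $(\mathrm{P}_{a,b})$ denote \eqref{eq:P} with $G$
replaced by $G-\iprod{a}{\cdot}$ and $K$ by $K+b$. The next proof follows the
pattern of \cite{DIL}, with the area formula in place of the semi-algebraic
Sard theorem.

\begin{theorem}\label{thm:generic}
Suppose \eqref{AF} holds. For Lebesgue-almost every $(a,b)$, the optimality
map of $(\mathrm{P}_{a,b})$ is strongly subregular at all critical points.
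For such $(a,b)$, and any $S$ satisfying \eqref{AS} for $(\mathrm{P}_{a,b})$,
Theorem \ref{thm:main} applies, and the iterates converge R-linearly to a
critical point.
\end{theorem}

\begin{proof}
The optimality map is $H-(a,b)$. For $(p,q)\in X\times Y$, set
$x=(I+\partial G)^{-1}(p)$, $y=(I+\partial F^*)^{-1}(q)$, and
\[
  \Psi(p,q):=\bigl(p-x+\nabla K(x)^*y,\ q-y-K(x)\bigr).
\]
The map $(p,q)\mapsto((x,y),\Psi(p,q))$ is a homeomorphism onto the graph of
$H$, and $\Psi$ is a locally Lipschitz map of $X\times Y$ into itself. Let $N$
be the set where $\Psi$ is not differentiable or has a singular derivative.
By Rademacher's theorem and the area formula \cite{EG}, the set $\Psi(N)$ has
measure zero.

Let $(a,b)\notin\Psi(N)$ and $(a,b)\in H(\hu)$. The corresponding parameter
$(\hat p,\hat q)$ is not in $N$. Hence
$\norm{(p,q)-(\hat p,\hat q)}\le C\norm{\Psi(p,q)-(a,b)}$ near
$(\hat p,\hat q)$. The resolvents are non-expansive, so
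$\norm{u-\hu}\le C\norm{h-(a,b)}$ for all $(u,h)$ in the graph of $H$ near
$(\hu,(a,b))$. For $h$ bounded away from $(a,b)$, the same inequality holds
trivially when $u$ is close enough to $\hu$. This proves strong subregularity.
The rest follows from Proposition \ref{prop:aubin} and Theorem
\ref{thm:seq}(iii).
\end{proof}

\subsection{Local convergence for extended-valued $F$}\label{sec:local}

In this subsection we do not assume \eqref{AF}.

\begin{theorem}\label{thm:local}
Suppose $H$ is strongly subregular at the critical point $\hu$, and $\hx$ is
a local minimiser of $\Phi$. Let $L>\norm{\nabla K(\hx)}$ and
$\theta\in(0,1)$. Then there exists $C_*$ with the following property. For
all step lengths satisfying \eqref{Astep}, Algorithm \ref{alg} converges
R-linearly to $\hu$ from every $u^1$ in a neighbourhood of $\hu$.
\end{theorem}

\begin{proof}
Let $\tilde F$ be the conjugate of $F^*+\delta_{B(\hy,1)}$. It is
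finite-valued. A tilde will mark the objects built from it. We have
$\tilde H=H$ on $X\times\interior B(\hy,1)$, so $\tilde H$ is strongly
subregular at $\hu$. By Lemma \ref{lem:mult}, $\hu$ is its only critical point
with $x$ near $\hx$. The same lemma shows that $\tilde\Phi(z)=\Phi(z)$
whenever $(z,a)$ is near $(\hx,0)$ and $\tilde\Lambda(z,a)\ne\emptyset$.

Take a ball $\Omega$ centred at $\hx$ on which $\norm{\nabla K}\le L$. Form
$\tilde E$ and $\tilde Z$ as in Section \ref{sec:ass}, which needs only
$\rho\lambda\le1/8$. Since $0\in\partial\tilde\Phi(\hx)$, we have
$\tilde Z(\hx)=\hx$. For $x$ near $\hx$ and $z=\tilde Z(x)$, it follows that
\[
  \tilde\Phi(x)\ge\tilde E(x)\ge\tilde\Phi(z)=\Phi(z)\ge\Phi(\hx)=\tilde\Phi(\hx).
\]
So $\hx$ is a local minimiser of $\tilde\Phi$. It is strict, because there are
no other critical points nearby. We shrink $\Omega$ until $\hx$ is the unique
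minimiser in $\Omega$, and $\hu$ the only critical point with $x\in\Omega$.
Let $\Omega'$ be a smaller concentric ball, and choose
$\Phi(\hx)<m_0<m<\inf_{\partial\Omega'}\tilde\Phi$. Then
$S:=\Omega'\cap\{\tilde\Phi\le m\}$ satisfies \eqref{AS}, and \eqref{AEB}
holds by Proposition \ref{prop:aubin}. Theorem \ref{thm:main}, with
$D_0=\norm{\hy}+1$, provides $C_*$.

Fix step lengths satisfying \eqref{Astep}, and run the method with $\tilde F$.
The iteration map is continuous and fixes $\hu$. As $u^1\to\hu$, we thus have
$u^j\to\hu$ for each $j$. Also $\tilde\Phi(x^2)\to\tilde\Phi(\hx)$, since the
primal update supplies a bounded subgradient of $G$ at $x^2$. For $u^1$ near
$\hu$, the iterate $u^2$ therefore satisfies \eqref{Ainit}, and Theorem
\ref{thm:seq} gives R-linear convergence to $\hu$.

Now use \eqref{eq:master} with $p=2$. We have $e_J\ge\Phi(\hx)$, while the
right side tends to $\Phi(\hx)$ as $u^1\to\hu$. Together with Lemma
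\ref{lem:res}, this shows that $r_j$ and the residuals of $u^j$ tend to zero
uniformly in $j\ge3$. By compactness and the uniqueness of the critical point,
$\sup_j\norm{u^j-\hu}\to0$. For $u^1$ near $\hu$, all $y^j$ thus lie in
$\interior B(\hy,1)$, where $\partial\tilde F^*=\partial F^*$. The iterates
then coincide with those for $F$.
\end{proof}

The assumptions of \cite[Theorem 3.2]{V} include the Aubin property, and imply
$\ell L_2\norm{P_{\mathrm{NL}}\hy}<1$ for the projection $P_{\mathrm{NL}}$ onto
$Y_{\mathrm{NL}}$. The Hessian of $\iprod{K(\cdot)}{\hy}$ at $\hx$ has norm at
most $L_2\norm{P_{\mathrm{NL}}\hy}$. The next proposition therefore shows that
Theorem \ref{thm:local} applies to every problem covered there.

\begin{proposition}\label{prop:compare}
Suppose $H_\hx^{-1}$ has the Aubin property at $0$ for $\hu$ with modulus
$\ell$. Let $c$ be the norm of the Hessian of $\iprod{K(\cdot)}{\hy}$ at
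$\hx$. If $\ell c<1$, then $H$ is strongly subregular at $\hu$, and $\hx$ is a
local minimiser of $\Phi$.
\end{proposition}

\begin{proof}
Pick $\ell'>\ell$ and $c'>c$ with $\ell'c'<1$. Near $\hu$ we have
$\norm{\Xi(u)}\le c'\norm{u-\hu}$. Then \eqref{eq:strongreg} gives
$(1-\ell'c')\norm{u-\hu}\le\ell'\res(u)$ whenever $\res(u)$ is small. This
implies strong subregularity.

Let $\Phi_0$ and $\Lag_0$ be $\Phi$ and $\Lag$ with $K$ linearised at $\hx$.
For small $a$, let $(x_a,y_a)$ be the solution of $(a,0)\in H_\hx(u)$ near
$\hu$. Then $x_a\in\partial\Phi_0^*(a)$ and
$\Lag_0(x,y_a)\ge\iprod{a}{x}-\Phi_0^*(a)$ for all $x$. Integrating the bound
$\norm{x_{ta}-\hx}\le\ell't\norm{a}$ over $t\in[0,1]$ gives
$\Phi_0^*(a)\le-\Phi(\hx)+\iprod{a}{\hx}+\ell'\norm{a}^2/2$. For $x$ near
$\hx$ and $a=(x-\hx)/\ell'$, we conclude that
\[
  \Phi(x)\ge\Lag(x,y_a)\ge\Lag_0(x,y_a)-\frac{c'}{2}\norm{x-\hx}^2
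  \ge\Phi(\hx)+\frac12\Bigl(\frac1{\ell'}-c'\Bigr)\norm{x-\hx}^2.\qedhere
\]
\end{proof}

\subsection{Regularisation with $L^1$-type norms}\label{sec:l1}

We now return to problems like \eqref{eq:ip}, and let
\[
  K(x)=(T(x),Ax),\qquad F(p,q)=F_0(p)+F_1(q),\qquad y=(y_0,y_1).
\]
Here $A$ is linear, $F_0$ and $F_1$ are convex and finite-valued, and $F_0$ has
a locally Lipschitz gradient. Quadratic fidelity terms and Huber-regularised
norms belong to $F_0$. Anisotropic $\mathrm{TV}$ and $\mathrm{TGV}^2$, with or
without box constraints, fall under (i) below. The isotropic versions fall
under (ii).

\begin{proposition}\label{prop:l1}
The dual error bound holds at the critical point $\hu$ in each of the
following cases.
\begin{enumerate}
\item[(i)] $G$ and $F_1$ are polyhedral.
\item[(ii)] $G$ is linear, $F_1(q)=\sum_j\alpha_j\norm{q_j}$ with
  $\alpha_j>0$, and $\hx$ is strictly complementary. That is, some
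  $w^\circ\in\Lambda(\hx,0)$ has $\norm{w^\circ_{1,j}}<\alpha_j$ for all blocks
  $j$ with $A_j\hx=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $u$, $z$, $a$ as in Definition \ref{def:eb} with $\delta$ small, and put
$\epsilon:=\res(u)+\norm{a}+\norm{x-z}$. Let $(h,b_0,b_1)\in H(u)$ have least
norm. Then
\[
  y_0=\nabla F_0(T(x)+b_0),\quad y_1\in\partial F_1(Ax+b_1),\quad
  v:=h-\nabla T(x)^*y_0-A^*y_1\in\partial G(x).
\]
Every $w\in\Lambda(z,a)$ has $w_0=\nabla F_0(T(z))$. With
$g:=a-\nabla T(z)^*w_0$, we therefore get
\begin{equation}\label{eq:l1res}
  \norm{y_0-w_0}\le C\epsilon,\qquad\norm{v+A^*y_1-g}\le C\epsilon.
\end{equation}
In case (ii), the blocks with $A_j\hx\ne0$ are smooth near $A_j\hx$, and can
be treated as part of $F_0$ in this local argument. So we may assume there
that $A\hx=0$.

Let $N:=\partial G(\hx)$ and $Q:=\partial F_1(A\hx)$. In both cases, for $x'$
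near $\hx$, the set $\partial G(x')$ consists of the maximisers of
$\iprod{\cdot}{x'-\hx}$ over $N$. Likewise, for $q$ near $A\hx$, the set
$\partial F_1(q)$ consists of the maximisers of $\iprod{\cdot}{q-A\hx}$ over
$Q$. In particular $(v,y_1)\in N\times Q$. Consider
\[
  M:=\{(v',w')\in N\times Q\mid v'+A^*w'=g\}.
\]
Since $\Lambda(z,a)\ne\emptyset$, the set $M$ contains an element of
$\partial G(z)\times\partial F_1(Az)$. This element maximises
$\iprod{v'}{z-\hx}+\iprod{w'}{A(z-\hx)}$ over $N\times Q$. But that functional
is constant on $M$, so all elements of $M$ are maximisers. Hence
$(w_0,w')\in\Lambda(z,a)$ for every $(v',w')\in M$. It suffices to show that
$\dist((v,y_1),M)\le C\epsilon$.

In case (i), $N\times Q$ is a fixed polyhedron. Hoffman's bound \cite{Hof}
gives $\dist((v,y_1),M)\le C\norm{v+A^*y_1-g}$, with $C$ independent of $g$.
Now use \eqref{eq:l1res}.

In case (ii), $N=\{v\}$, and $Q$ is a product of balls with
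$w^\circ_1\in\interior Q$. The vector $g':=g-v$ lies in the range of $A^*$, and
tends to $A^*w_1^\circ$ as $\delta\to0$. Let $A^{*\dagger}$ be the
pseudo-inverse of $A^*$. For small $\delta$, the point
$w':=w^\circ_1+A^{*\dagger}(g'-A^*w^\circ_1)$ satisfies $A^*w'=g'$ and
$B(w',\gamma)\subset Q$, for a fixed $\gamma>0$. Set
$\xi:=A^{*\dagger}(g'-A^*y_1)$, so that $\norm{\xi}\le C\epsilon$. If $\xi=0$,
then $(v,y_1)\in M$. Otherwise let $t:=\norm{\xi}/(\norm{\xi}+\gamma)$ and
\[
  w'':=(1-t)(y_1+\xi)+tw'=(1-t)y_1+t\bigl(w'+\gamma\xi/\norm{\xi}\bigr).
\]
The first expression shows $A^*w''=g'$. The second shows $w''\in Q$ and
$\norm{w''-y_1}\le t\diam Q\le C\epsilon$.
\end{proof}

Thus, for \eqref{eq:ip} with analytic $T$ and anisotropic $\mathrm{TV}$ or
$\mathrm{TGV}^2$, Theorems \ref{thm:main} and \ref{thm:seq} give convergence
of the iterates under \eqref{AS}, \eqref{Ainit}, and \eqref{Astep} alone. There
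is no condition on the noise level or on $\alpha$, and Huber regularisation is
not needed.

\begin{remark}[Strict complementarity is generic]
In case (ii) with $G=-\iprod{c}{\cdot}$, all critical points are strictly
complementary for almost every $c$. Indeed, fix a set $I$ of blocks. Let
$X_I:=\bigcap_{j\in I}\ker A_j$ and $Q_I:=\sum_{j\in I}A_j^*B(0,\alpha_j)$, a
convex body in $X_I^\perp$. If a critical $x$ has $A_jx=0$ exactly for
$j\in I$, and is not strictly complementary, then $c=\psi_I(x)+v$ with $v$ on
the relative boundary of $Q_I$. Here $\psi_I$ is the gradient of the smooth
terms, which is locally Lipschitz. Such pairs $(x,v)$ form a null set in
$X_I\times X_I^\perp\cong X$, so their image is null as well. We do not know
whether strict complementarity can be omitted for the isotropic regularisers.
\end{remark}

\section{Two examples}\label{sec:examples}

We finish by showing that neither a lower bound on $\sigma$ nor \eqref{AEB}
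can simply be omitted from Theorem \ref{thm:main}. In both examples $G=0$ and
$F(p,q)=|p|+q$. We start with the second dual component equal to $1$. It then
keeps this value, and we write $y$ for the first component. The dual resolvent
is the projection $\Pi$ onto the unit ball. Both examples apply to both
variants of the method.

\begin{example}[Small dual step length]
Let $X=\R$ and $K(x)=(x,h(x))$, where $h(x)=-\frac14\sqrt{1+4x^2}$. Then
$|h'|<1/2$, so $\Phi=|\cdot|+h$ is coercive and its only critical point is
$(x,y)=(0,0)$. This is a sharp global minimiser, and the Aubin property holds
there. Our theorems give global convergence when $\tau\sigma^2$ is large.
Since $h''(0)=-1$, the three-point condition of \cite{CMV} fails.

Now let $\sigma<1$ and $\tau\sigma<1$. The method reads
\[
  x^+=x-\tau(h'(x)+y),\qquad y^+=\Pi(y+\sigma(2x^+-x)).
\]
Its Jacobian at the origin has determinant $1+\tau-\tau\sigma>1$. The
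characteristic polynomial takes the positive values $\tau\sigma$ at $1$ and
$4+2\tau-3\tau\sigma$ at $-1$. Both eigenvalues therefore lie outside the
closed unit disc, and a convergent orbit must reach the origin in finitely
many steps. But $x^+=y^+=0$ forces $y=\sigma x$ and
$(1-\tau\sigma)x=\tau h'(x)$. Since $xh'(x)<0$ for $x\ne0$, this gives
$x=y=0$. So no orbit converges except the constant one, however small $\tau$
is.
\end{example}

\begin{example}[No dual error bound]
Let $X=\C$ and $K(x)=(x^2,-|x|^2/2)\in\C\times\R$, viewed as real spaces. Then
$\Phi(x)=|x|^2/2$ is strongly convex, and all critical points have $x=0$. The
primal update is $x^+=(1+\tau)x-2\tau y\bar x$. The method commutes with the
rotations $(x,y)\mapsto(\omega x,\omega^2y)$, $|\omega|=1$.

For small $\tau$, define $\varphi\in(0,\pi/2)$ by
$2(1+\tau)(1-\cos\varphi)=3\tau^2$, and put
\[
  \omega:=e^{\mathrm{i}\varphi},\qquad y^1:=\frac{1+\tau-\omega}{2\tau}.
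\]
Then $|y^1|=1$. As $\tau\to0$, we have $\varphi/\tau\to\sqrt3$ and
$y^1\to e^{-\mathrm{i}\pi/3}$. For $x^1=r>0$ we get $x^2=\omega r$. The first
component of $\bar K^2$ is $r^2\chi$, where $\chi=(2\omega-1)^2$ for the exact
variant and $\chi=4\omega-3$ for the linearised one. Thus
$\zeta:=\chi/(\omega^2y^1)\to e^{\mathrm{i}\pi/3}$. Given any $\sigma>0$,
choose $r$ by $\sigma r^2\operatorname{Im}\zeta=\sin2\varphi$. Then
\[
  y^1+\sigma r^2\chi=t\omega^2y^1,\qquad
  t=\cos2\varphi+\frac{\operatorname{Re}\zeta}{\operatorname{Im}\zeta}\sin2\varphi,
\]
and $t>1$ for small $\tau$. The next dual iterate is therefore $\omega^2y^1$.
By the symmetry, $x^{j+1}=\omega^jr$ for all $j$.

For every $\sigma$ and all small $\tau$, the method thus has an orbit that
circles the minimiser at the distance $r=O(\sqrt{\tau/\sigma})$. None of its
cluster points is critical. Hence Theorem \ref{thm:main} is false without
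\eqref{AEB}, and Theorem \ref{thm:generic} cannot hold for every $(a,b)$.
\end{example}

\end{document}
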